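\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\noindent Proof.}{\hfill$\Box$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pa}{\parallel}
\newcommand{\MM}{\overline{\mathcal M}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf Fourier Quasicrystals Are Dense in the\\ Almost Periodic Delone Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a Delone set in $\R^n$ is Bohr almost periodic if and only if arbitrarily small displacements of its points turn it into a Fourier quasicrystal with unit masses. This can be done without enlarging its frequency group or destroying its point symmetries. If points of small density may also be added and deleted, then the sets that can be approximated are exactly the Besicovitch almost periodic ones, which include all regular model sets. For $n\ge2$ a parity obstruction shows that the first statement fails without uniform discreteness. The main tool is an explicit construction of Fourier quasicrystals, of every dimension and rank, from Blaschke factors attached to long lattice vectors.
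\end{abstract}
\noindent{\bf 2020 Mathematics Subject Classification 52C23; 42A75; 32A60}

\section{Introduction}\label{sec:intro}

A multiset $\Lambda$ in $\R^n$ is a locally finite set whose points have positive integer multiplicities $m_\lambda$. It determines the measure
\begin{equation}
\mu_\Lambda:=\sum_{\lambda\in\Lambda}m_\lambda\,\delta_\lambda .
\end{equation}
We call $\Lambda$ a Fourier quasicrystal (FQ) if $\mu_\Lambda$ is tempered and
\begin{equation}
\widehat{\mu_\Lambda}=\sum_{s\in S}a_s\,\delta_s ,
\end{equation}
where the spectrum $S$ is locally finite and $\sum_{|s|<R}|a_s|$ grows at most polynomially in $R$. A Delone set is a uniformly discrete and relatively dense set, always taken with all $m_\lambda=1$. Lattices are Delone FQs by the Poisson summation formula (PSF). Lev and Olevskii \cite{LO} proved that a Delone FQ with uniformly discrete spectrum is periodic. Kurasov and Sarnak \cite{KS} found the first nonperiodic Delone FQs in $\R$. Olevskii and Ulanovskii \cite{OU} identified the FQs in $\R$ with the zeros of real-rooted trigonometric polynomials, and Alon, Cohen and Vinzant \cite{ACV} showed that these all come from Lee--Yang polynomials. For $n\ge2$, Lawton and Tsikh \cite{LT1,LT2} obtained FQs from real-rooted systems of $n$ trigonometric polynomials, and Alon, Kummer, Kurasov and Vinzant \cite{AKKV} obtained them from Lee--Yang varieties. Wei \cite{Wei} and, for Delone sets, Alon and Kummer \cite{AK} recently proved the converse: every FQ is a section of a Lee--Yang cycle. Thus every FQ is an algebraic object described by finitely many parameters.

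This classification does not say which arrangements of points FQs can exhibit, because it does not say which Lee--Yang varieties exist. The general explicit construction in \cite{AKKV} produces curves, and the examples in \cite{LT1} are special complete intersections. When dimension and codimension both exceed one, the requirement that all roots be real could conceivably leave very little freedom.

There is one evident restriction. A multiset is Bohr almost periodic if $\mu_\Lambda*f$ is a Bohr almost periodic function for every continuous $f$ with compact support, and Delone FQs have this property. Lagarias \cite{Lagarias} asked whether every Bohr almost periodic Delone set is periodic. Favorov and Kolbasina \cite{FK} and Kellendonk and Lenz \cite{KL} showed that the class is much larger. It contains the modulated crystals $\{\gamma+\varphi(\gamma):\gamma\in\Gamma\}$, where $\Gamma$ is a lattice and $\varphi$ is any small almost periodic vector field \cite{JCB,LLRSS}. These depend on infinitely many parameters and their spectra are typically dense. Nonperiodic regular model sets \cite{Meyer72}, such as the vertices of a Penrose tiling, are almost periodic only in the weaker senses of Weyl and Besicovitch. Lenz, Spindeler and Strungaru \cite{LSS} proved that Besicovitch almost periodicity is equivalent to pure point diffraction in which each intensity is the squared modulus of the corresponding amplitude.

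We prove that, up to an arbitrarily small error, almost periodicity is the only restriction. In every dimension, \emph{a Delone set is a uniform limit of Delone FQs iff it is Bohr almost periodic} (Theorem \ref{thm:bohr}), and \emph{it is a limit in the mean of Delone FQs iff it is Besicovitch almost periodic} (Theorem \ref{thm:mean}). So FQs play the same part for Delone sets that trigonometric polynomials play for functions in the theories of Bohr and Besicovitch. For $n=1$ the first statement is close to results of Krein and Levin on the zeros of almost periodic entire functions (\cite{Levin}, Appendix VI), which depend on canonical products. For $n\ge2$ it is sensitive to the Delone hypothesis: it fails for an almost periodic union of two Delone sets (Theorem \ref{thm:parity}).

Our construction starts from a Fourier mode $u\sin 2\pi\ip kt$ of a modulation. We replace $u$ by a long vector of a higher dimensional lattice, and the sine by a small oscillation taken from the argument of a Blaschke factor. The oscillatory integrals that give the amplitudes then become integrals of rational functions. If the lattice vectors are chosen correctly, any finite number of modes can be superposed and these integrals vanish identically outside a cone. Inner functions were used to construct crystalline measures by Meyer \cite{MeyerCurved,MeyerMulti}, who also introduced the name lighthouse for a measure with spectrum in a cone. Alon and Kummer \cite{AK} extended that notion to submanifolds of any codimension. The description of almost periodic sets by submanifolds of tori is standard in crystallography \cite{JCB} and was developed mathematically by Lawton \cite{Lawton}. None of our proofs uses the classification of FQs.

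Section \ref{sec:prelim} fixes notation and approximates almost periodic Delone sets by sections of smooth submanifolds of tori. Section \ref{sec:psf} gives the construction. Section \ref{sec:density} shows that the manifolds it produces are dense in the $C^\infty$ topology, also in the presence of a symmetry group. Section \ref{sec:fq} proves the two approximation theorems. Section \ref{sec:parity} derives the parity obstruction, and Section \ref{sec:questions} states two problems that remain open.

\section{Preliminary Results}\label{sec:prelim}

We write $e(s):=e^{2\pi is}$ and $\widehat f(\xi):=\int f(x)e(-\ip\xi x)\,dx$. $B(x,R)$ is an open ball in $\R^n$. Lattices have full rank, and $L^*$ is the dual of a lattice $L$. A trigonometric polynomial is a finite linear combination of functions $e(\ip\xi x)$ with frequencies $\xi\in\R^n$. We use Bohr's approximation theorem in the following form: a Bohr almost periodic function is a uniform limit of trigonometric polynomials whose frequencies are among its own Fourier exponents \cite{Corduneanu}.

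Points of multisets are always counted with multiplicity. A multiset is translation bounded if $\sup_x\mu_\Lambda(B(x,1))<\infty$. Uniform limits of multisets refer to the distance
\begin{equation}
\dist(\Lambda,\Lambda'):=\inf_{\beta}\ \sup_{\lambda\in\Lambda}|\lambda-\beta(\lambda)|,
\end{equation}
where $\beta$ ranges over the bijections $\Lambda\to\Lambda'$. A Bohr almost periodic $\Lambda$ has amplitudes
\begin{equation}
a_\Lambda(\xi):=\lim_{R\to\infty}\frac1{\vol B(0,R)}\int_{B(0,R)}e(-\ip\xi x)\,d\mu_\Lambda(x),
\end{equation}
and the Fourier coefficients of $\mu_\Lambda*f$ are $a_\Lambda(\xi)\widehat f(\xi)$. The frequency group $G(\Lambda)$ is generated by the $\xi$ with $a_\Lambda(\xi)\ne0$. For two such multisets the definition gives
\begin{equation}\label{eq:amp}
|a_\Lambda(\xi)-a_{\Lambda'}(\xi)|\le2\pi|\xi|\,a_\Lambda(0)\dist(\Lambda,\Lambda').
\end{equation}
A translation bounded FQ is Bohr almost periodic, with $a_\Lambda(s)=a_s$. Indeed, for $f\in C_c^\infty(\R^n)$ the series $(\mu_\Lambda*f)(x)=\sum a_s\widehat f(s)e(\ip sx)$ converges absolutely, and continuous $f$ are handled by uniform approximation.

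\begin{defi}
A superspace is a Euclidean space $E=\R^n\oplus W$, the sum being orthogonal, with a lattice $L\subset E$ such that $\R^n+L$ is dense in $E$. We write $z=z^\pa+z^\perp$ with $z^\pa\in\R^n$ and $z^\perp\in W$, and put $T:=E/L$. The frequency group of the superspace is $G(T):=\{\ell^\pa:\ell\in L^*\}$.
\end{defi}

A trigonometric polynomial with frequencies in $G(T)$ is the composition of $x\mapsto x+L$ with a unique smooth function on $T$, which we denote by the same letter. The next two facts are standard. The second is the relative denseness of model sets \cite{Meyer72}.

\begin{prop}\label{prop:super}
\begin{enumerate}
\item Let $G$ be a finitely generated subgroup of $\R^n$ that spans $\R^n$, and let $\Sigma\subset O(n)$ be a finite group preserving $G$. There is a superspace with $G(T)=G$ such that the action of $\Sigma$ extends to an action on $E$ by linear isometries preserving $L$.
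\item In any superspace, for every nonempty open $O\subset W$ there is $\rho>0$ such that for every $x\in\R^n$ some $v\in L$ satisfies $v^\perp\in O$ and $|v^\pa-x|<\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let the rows of $M\in\R^{m\times n}$ be a basis of $G$. Put $E:=\R^m$, $L:=\Z^m$ and identify $x\in\R^n$ with $Mx$. Kronecker's theorem shows that $\R^n+L$ is dense. For $\sigma\in\Sigma$ there is a unique $U_\sigma\in GL(m,\Z)$ with $M\sigma=U_\sigma M$, and $\sigma\mapsto U_\sigma$ is a representation. Let $W$ be an invariant complement of $\R^n$, give it an invariant inner product, and declare it orthogonal to $\R^n$.

2. The images in $T$ of the open sets $B(0,\rho)-O\subset E$ increase with $\rho$. They cover $T$ because $\R^n+L$ is dense. By compactness one of them equals $T$, and then $x\in L+B(0,\rho)-O$.
\end{proof}

\begin{defi}
An atomic surface is a compact smooth submanifold $K\subset T$ without boundary whose tangent spaces are complementary to $\R^n$. Its section is $\Lambda(K):=\{x\in\R^n:x+L\in K\}$.

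Let $H\subset W$ be a lattice and let $A:W\to E$ be linear with $(At)^\perp=t$ and $AH\subset L$. A sheet of type $(A,H)$ is a smooth map $\theta:W\to E$ such that $\theta(t)-At$ is $H$--periodic and $\|D\theta^\perp-I\|<1$ everywhere. It induces an immersion $W/H\to T$. Its section is the multiset $\Lambda(\theta)$ in which the multiplicity of $x\in\R^n$ is the number of $t\in W/H$ with $\theta(t)\in x+L$.
\end{defi}

We allow $W=\{0\}$, in which case sheets are points and their sections are translates of $L$. Part 1 below is the smooth case of a structure theorem of Lawton \cite{Lawton}.

\begin{prop}\label{prop:sheet}
\begin{enumerate}
\item Every connected atomic surface is the image of an embedding $W/H\to T$ induced by a sheet $\theta_0$ with $\theta_0^\perp(t)=t$.
\item If $\theta_0$ is such a sheet and $\theta$ is a sheet of the same type, then
\[
\dist(\Lambda(\theta),\Lambda(\theta_0))\le(1+\|D\theta_0\|_\infty)\,\|\theta-\theta_0\|_\infty .
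\]
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\widetilde K$ be a component of the preimage in $E$ of the surface $K$. It is closed in $E$, hence complete. Since $K$ is compact and transversal to $\R^n$, the projection $\widetilde K\to W$ is a local diffeomorphism that shortens tangent vectors by at most a fixed factor. It is therefore a covering, and hence a diffeomorphism. Let $\theta_0$ be its inverse and let $L_0:=\{v\in L:\widetilde K+v=\widetilde K\}$. Then $K=\widetilde K/L_0$ and $\theta_0(t+v^\perp)=\theta_0(t)+v$ for $v\in L_0$. Thus $L_0$ acts on $W$, through translation by $v^\perp$, freely, properly discontinuously and with compact quotient. So $v\mapsto v^\perp$ is an isomorphism of $L_0$ onto a lattice $H$. Take for $A$ the linear extension of its inverse.

2. The map $\Psi:=\theta^\perp$ is the identity plus an $H$--periodic contraction, so it is a diffeomorphism of $W$ commuting with $H$. For $v\in L$ we have $\theta(t)-v\in\R^n$ iff $\Psi(t)=v^\perp$. Hence
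\begin{equation}\label{eq:points}
\Lambda(\theta)=\{\theta(\Psi^{-1}(v^\perp))-v\ :\ v\in L/AH\},
\end{equation}
and likewise $\Lambda(\theta_0)=\{\theta_0(v^\perp)-v:v\in L/AH\}$. If $\Psi(t)=v^\perp$, the two points labelled by $v$ differ by $\theta(t)-\theta_0(\Psi(t))$. Now use $|\Psi(t)-t|\le\|\theta-\theta_0\|_\infty$.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $\Lambda$ be a Bohr almost periodic Delone set, invariant under a finite group $\Sigma\subset O(n)$, and let $\epsilon>0$. There are a superspace with $G(T)\subset G(\Lambda)$, on which $\Sigma$ acts as in Proposition \ref{prop:super}, and a $\Sigma$--invariant atomic surface $K\subset T$ with $\dist(\Lambda,\Lambda(K))<\epsilon$.
\end{prop}

\begin{proof}
Choose $r>0$ so that the balls $B(\lambda,2r)$, $\lambda\in\Lambda$, are disjoint. Let $\chi$ be a smooth radial function supported in $B(0,2r)$, with $0\le\chi\le1$ and $\chi=1$ on $B(0,r)$. Define
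\[
f(x):=\sum_{\lambda\in\Lambda}\chi(x-\lambda),\qquad F(x):=\sum_{\lambda\in\Lambda}\chi(x-\lambda)\,(x-\lambda)\in\R^n .
\]
These functions are Bohr almost periodic with exponents in $G(\Lambda)$, and their derivatives are bounded. Fix $0<\eta<\min(1/12,\,r/8,\,\epsilon)$. There are real trigonometric polynomials $p$ and $P$, with frequencies in $G(\Lambda)$, such that everywhere
\[
|f-p|\le\eta,\qquad|F-P|\le\eta,\qquad\|DF-DP\|\le\eta .
\]
To get $P$, fix a mollifier that changes $F$ little in the $C^1$ norm and apply it to a sufficiently good uniform approximation of $F$. After averaging over $\Sigma$ we may assume $p(\sigma x)=p(x)$ and $P(\sigma x)=\sigma P(x)$.

Suppose $p(x)>1/3$ and $|P(x)|<\eta$. Then $f(x)>1/4$ and $F(x)=f(x)(x-\lambda)$ for some $\lambda\in\Lambda$, so $|x-\lambda|<8\eta<r$. On $B(\lambda,r)$ we have $f=1$ and $DF=I$. Therefore
\begin{equation}\label{eq:impl}
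p>1/3\ \hbox{ and }\ |P|<\eta\quad\Longrightarrow\quad p\ge1-\eta\ \hbox{ and }\ \|DP-I\|\le\eta .
\end{equation}
On the closure of $B(\lambda,r)$ the map $x\mapsto x-P(x)=\lambda+(F-P)(x)$ is a contraction with values within $\eta$ of $\lambda$. So $P$ has exactly one zero there, and it lies within $\eta$ of $\lambda$. It follows that the set $\{x\in\R^n:P(x)=0,\ p(x)\ge1/2\}$ has distance at most $\eta$ from $\Lambda$.

The frequencies of $p$ and $P$ generate a $\Sigma$--invariant group, which spans $\R^n$ because $DP$ is somewhere invertible. Form its superspace and let $K:=\{z\in T:P(z)=0,\ p(z)\ge1/2\}$. This set is compact and $\Sigma$--invariant. By density, (\ref{eq:impl}) holds on all of $T$, with $D$ the derivative along $\R^n$. So $K$ is the zero set of $P$ in the open set $\{p>1/3\}$, and $DP$ is invertible on $K$. Hence $K$ is an atomic surface.
\end{proof}

\section{PSF and Blaschke Factors}\label{sec:psf}

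For a sheet $\theta$ of type $(A,H)$ and $\ell\in L^*$ define
\begin{equation}\label{eq:c}
c_\theta(\ell):=\frac1{\vol T}\int_{W/H}e(-\ip\ell{\theta(t)})\,\det D\theta^\perp(t)\,dt .
\end{equation}
The determinant is positive, so $|c_\theta(\ell)|\le c_\theta(0)$. The following terminology is adapted from \cite{MeyerMulti,AK}.

\begin{defi}
A sheet $\theta$ is a lighthouse if there is $C>0$ such that $c_\theta(\ell)=0$ whenever $|\ell^\perp|>C|\ell^\pa|$. An atomic surface is a lighthouse if each of its components is the image of an embedding induced by such a sheet.
\end{defi}

Versions of the next result appear in \cite{Lawton,MeyerMulti,AKKV,AK}.

\begin{prop}\label{prop:psf}
If a sheet $\theta$ is a lighthouse, then $\Lambda(\theta)$ is a translation bounded FQ and
\begin{equation}\label{eq:psf}
\widehat{\mu_{\Lambda(\theta)}}=\sum_{\ell\in L^*}c_\theta(\ell)\,\delta_{\ell^\pa}.
\end{equation}
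\end{prop}

\begin{proof}
The map $\Xi:\R^n\times W/H\to T$, $\Xi(x,t):=x+\theta(t)+L$, is a local diffeomorphism with Jacobian $\det D\theta^\perp(t)$. For $f\in C_c^\infty(\R^n)$ define
\[
F(z):=\sum_{\Xi(x,t)=z}f(x),\qquad z\in T.
\]
A partition of unity shows that $F$ is smooth. By a change of variables its $\ell$--th Fourier coefficient is $c_\theta(\ell)\widehat f(\ell^\pa)$. For $y\in\R^n$ we therefore have
\begin{equation}\label{eq:conv}
(\mu_{\Lambda(\theta)}*f)(y)=F(y+L)=\sum_{\ell\in L^*}c_\theta(\ell)\,\widehat f(\ell^\pa)\,e(\ip{\ell^\pa}y).
\end{equation}
In particular $\Lambda(\theta)$ is translation bounded. Since $\theta$ is a lighthouse, only $O((1+R)^{\dim E})$ vectors $\ell$ satisfy $c_\theta(\ell)\ne0$ and $|\ell^\pa|\le R$. So the right side of (\ref{eq:psf}) is a measure with locally finite support whose variation grows polynomially. By (\ref{eq:conv}) its inverse Fourier transform is $\mu_{\Lambda(\theta)}$.
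\end{proof}

The next proposition supplies the directions in which we shall move the contour in (\ref{eq:c}).

\begin{prop}\label{prop:sign}
For every finite $\mathcal K\subset W\setminus\{0\}$ there is $\delta=\delta(\mathcal K)>0$ with the following property. For every unit vector $u\in W$ there is a unit vector $y\in W$ such that $\ip uy\ge1/2$ and
\[
\sgn(\ip ky)\,\ip ku\ge2\delta|k|\qquad\hbox{for all $k\in\mathcal K$ with }\ip ky\ne0 .
\]
\end{prop}

\begin{proof}
For a unit vector $y$ let $4\delta_y$ be the least nonzero value of $|\ip ky|/|k|$, $k\in\mathcal K$, or $1$ if there is none. If $|u-y|<2\delta_y$, then both inequalities hold with $\delta_y$ in place of $\delta$. Finitely many of these neighborhoods cover the unit sphere. Let $\delta$ be the least of the corresponding $\delta_y$.
\end{proof}

For $a\in\C$ with $|a|\le1/2$ define the real $1$--periodic function
\begin{equation}\label{eq:g}
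g_a(s):=-\frac1\pi\arg(1-a\,e(s))=\frac1\pi\sum_{q=1}^\infty\frac{\im(a^qe(qs))}q .
\end{equation}
With $w=e(s)$ we have
\begin{equation}\label{eq:blaschke}
e(g_a(s))=\frac{B_a(w)}w,\quad g_a'(s)=R_a(w),\qquad
B_a(w):=\frac{w-\overline a}{1-aw},\quad R_a(w):=\frac{aw}{1-aw}+\frac{\overline a}{w-\overline a}.
\end{equation}
In particular $|g_a'|\le2$.

\begin{theo}\label{thm:construct}
Let $(A,H)$ be a type, let $\mathcal K\subset H^*\setminus\{0\}$ be finite, and let $\delta=\delta(\mathcal K)$. For $j=1,\dots,J$ let $k_j\in\mathcal K$ and $v_j\in L$ satisfy $v_j^\perp\ne0$ and
\begin{equation}\label{eq:adm}
\left|\frac{v_j^\perp}{|v_j^\perp|}-\frac{k_j}{|k_j|}\right|<\delta,\qquad\quad\sum_{j=1}^J|v_j^\perp|\,|k_j|\le\frac14 .
\end{equation}
Then for all $z_0\in E$ and all $a_j\in\C$ with $|a_j|\le1/2$ the map
\begin{equation}\label{eq:theta}
\theta(t):=z_0+At+\sum_{j=1}^Jg_{a_j}(\ip{k_j}t)\,v_j
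\end{equation}
is a lighthouse sheet of type $(A,H)$.
\end{theo}

Note that no condition is placed on the components $v_j^\pa$.

\medskip
\begin{proof}
Put $w_j=w_j(t):=e(\ip{k_j}t)$. Then
\begin{equation}\label{eq:jac}
D\theta^\perp=I+\sum_jR_{a_j}(w_j)\,v_j^\perp k_j^T ,
\end{equation}
so $\|D\theta^\perp-I\|\le1/2$ and $\theta$ is a sheet. Fix $\ell\in L^*$ with $|\ell^\perp|>C|\ell^\pa|$, where
\[
C:=1+4\|A\|+4\sum_j|v_j^\pa|\,|k_j|+\sum_j\frac{|v_j^\pa|}{\delta\,|v_j^\perp|}.
\]
We show in three steps that $c_\theta(\ell)=0$.

\smallskip
\emph{Step 1. The integrand.} The numbers $\nu_j:=\ip\ell{v_j}$ are integers, and $\kappa:=A^T\ell-\sum_j\nu_jk_j$ belongs to $H^*$. By (\ref{eq:blaschke}),
\[
e(-\ip\ell{\theta(t)})=e(-\ip\ell{z_0})\,e(-\ip\kappa t)\prod_jB_{a_j}(w_j)^{-\nu_j}.
\]
Each matrix $v_j^\perp k_j^T$ has rank one, so the determinant of (\ref{eq:jac}) is a polynomial of degree at most one in each of the $J$ quantities $R_{a_j}(w_j)$. Hence the integrand in (\ref{eq:c}) is a linear combination of functions
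\[
\Phi(t)=e(-\ip\kappa t)\prod_jQ_j(w_j(t)),\qquad Q_j\in\{B_{a_j}^{-\nu_j},\ B_{a_j}^{-\nu_j}R_{a_j}\}.
\]
The rational function $Q_j$ has no pole on the unit circle. If $\nu_j\ge1$ it has no pole in $1\le|w|\le\infty$, because the zero of $B_{a_j}^{-1}$ at $1/a_j$ cancels the simple pole of $R_{a_j}$. If $\nu_j\le-1$ it has no pole in $|w|\le1$, because $B_{a_j}$ vanishes at $\overline{a_j}$. These statements also hold for $a_j=0$, since $R_0=0$.

\smallskip
\emph{Step 2. The signs.} Apply Proposition \ref{prop:sign} to $u=\ell^\perp/|\ell^\perp|$ to obtain $y$. If $\ip{k_j}y\ne0$, the first condition in (\ref{eq:adm}) gives
\[
\sgn(\ip{k_j}y)\,\nu_j\ \ge\ \delta\,|\ell^\perp|\,|v_j^\perp|-|\ell^\pa|\,|v_j^\pa|\ >\ 0 .
\]
As $\nu_j$ is an integer, we conclude that
\begin{equation}\label{eq:signs}
\ip{k_j}y>0\ \Longrightarrow\ \nu_j\ge1,\qquad\quad\ip{k_j}y<0\ \Longrightarrow\ \nu_j\le-1 .
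\end{equation}
Since $(Ay)^\perp=y$, the second condition in (\ref{eq:adm}) gives
\begin{equation}\label{eq:kappa}
\ip\kappa y\ \ge\ \tfrac12|\ell^\perp|-\|A\|\,|\ell^\pa|-\tfrac14|\ell^\perp|-|\ell^\pa|\sum_j|v_j^\pa|\,|k_j|\ >\ 0 .
\end{equation}

\smallskip
\emph{Step 3. The contour shift.} Let $t\in W$ and $\zeta\in\C$ with $\im\zeta\le0$. Then $|w_j(t+\zeta y)|=\exp(-2\pi\ip{k_j}y\im\zeta)$. This is at least $1$, equal to $1$, or at most $1$ according as $\ip{k_j}y$ is positive, zero, or negative. By Step 1 and (\ref{eq:signs}), each factor $Q_j(w_j(t+\zeta y))$ is holomorphic in $\zeta$ on a neighborhood of the closed lower half-plane that does not depend on $t$. On that half-plane it is bounded uniformly in $t$ and $\zeta$. Therefore
\[
\mathcal I(\zeta):=\int_{W/H}\Phi(t+\zeta y)\,dt
\]
is holomorphic there and $|\mathcal I(\zeta)|\le\hbox{const}\cdot\exp(2\pi\ip\kappa y\im\zeta)$. Translation invariance of $dt$ makes $\mathcal I$ constant on $\R$, hence constant. By (\ref{eq:kappa}) it tends to $0$ as $\im\zeta\to-\infty$. So $\mathcal I(0)=0$.
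\end{proof}

\section{Density of Lighthouses}\label{sec:density}

\begin{theo}\label{thm:density}
Let $K$ be an atomic surface in the torus $T$ of any superspace. Let $\Sigma$ be a finite, possibly trivial, group of affine isometries of $T$ that preserve $K$ and whose linear parts preserve $\R^n$. There are $\Sigma$--equivariant embeddings $K\to T$, converging to the inclusion in the $C^\infty$ topology, whose images $K_i$ satisfy:
\begin{enumerate}
\item $K_i$ is a lighthouse,
\item $\Lambda(K_i)$ is a FQ whose spectrum lies in $G(T)$,
\item $\dist(\Lambda(K_i),\Lambda(K))\to0$.
\end{enumerate}
\end{theo}

\begin{proof}
If $W=\{0\}$ take $K_i=K$. Otherwise suppose first that $K$ is connected. By Proposition \ref{prop:sheet} it is parametrized by a sheet
\[
\theta_0(t)=z_0+At+\varphi(t),
\]
where $z_0\in\R^n$ and $\varphi:W/H\to\R^n$ is smooth with mean zero.

Each $\sigma\in\Sigma$ lifts to a map $z\mapsto U_\sigma z+b_\sigma$ of $E$ that preserves $\theta_0(W)$. The isometry $U_\sigma$ preserves $L$, $\R^n$ and $W$. The induced action on $W/H$ is $\sigma t=U_\sigma t+b_\sigma^\perp$, so $U_\sigma$ preserves $H$, and
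\[
U_\sigma\theta_0(t)+b_\sigma=\theta_0(U_\sigma t+b_\sigma^\perp).
\]
Comparing the linear growth of both sides gives $U_\sigma At=AU_\sigma t$. Then $\varphi(\sigma t)-U_\sigma\varphi(t)$ is constant, and it vanishes because its mean is zero. For any map $h:W/H\to E$ define
\[
(\mathcal Sh)(t):=\sum_{\sigma\in\Sigma}U_\sigma^{-1}h(\sigma t).
\]
Then $(\mathcal Sh)(\sigma t)=U_\sigma(\mathcal Sh)(t)$ and $\mathcal S(\varphi/|\Sigma|)=\varphi$.

Truncating its Fourier series, we approximate $\varphi/|\Sigma|$ in $C^\infty$ by a sum
\[
h(t)=\sum_{j=1}^J\im\big(\alpha_j\,e(\ip{k_j}t)\big)\,u_j,\qquad u_j\in\R^n,\quad|\alpha_j|=1,\quad k_j\in H^*\setminus\{0\}.
\]
Let $\mathcal K:=\{U_\sigma k_j\}$ and $\delta:=\delta(\mathcal K)$. The sets
\[
O_j:=\left\{t\in W\setminus\{0\}\ :\ \left|\frac t{|t|}-\frac{k_j}{|k_j|}\right|<\delta,\quad|t|\,|k_j|<\frac1{4J|\Sigma|}\right\}
\]
are nonempty, open and bounded. By Proposition \ref{prop:super} there is $\rho>0$ such that for every $N\ge2\pi$ we can choose $v_j\in L$ with $v_j^\perp\in O_j$ and $|v_j^\pa-Nu_j|<\rho$. Thus $v_j=Nu_j+O(1)$ as $N\to\infty$. Put $a_j:=\pi\alpha_j/N$. By (\ref{eq:g}),
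\[
g_{a_j}(s)=N^{-1}\im(\alpha_je(s))+O(N^{-2})
\]
in every $C^r$ norm. Hence, in every $C^r$ norm,
\[
h_N(t):=\sum_{j=1}^Jg_{a_j}(\ip{k_j}t)\,v_j=h(t)+O(N^{-1}).
\]
So $\theta(t):=z_0+At+(\mathcal Sh_N)(t)$ can be made as close to $\theta_0$ as we wish in $C^\infty$, by choosing first $h$ and then $N$. Explicitly,
\[
(\mathcal Sh_N)(t)=\sum_{\sigma,j}g_{a_{\sigma,j}}(\ip{U_\sigma^{-1}k_j}t)\,U_\sigma^{-1}v_j,\qquad a_{\sigma,j}:=a_j\,e(\ip{k_j}{b_\sigma^\perp}).
\]
The pairs $(U_\sigma^{-1}k_j,U_\sigma^{-1}v_j)$ satisfy (\ref{eq:adm}) by the definition of $O_j$. So $\theta$ is a lighthouse by Theorem \ref{thm:construct}. The difference $\Delta:=\theta-\theta_0=\mathcal Sh_N-\varphi$ satisfies $\Delta(\sigma t)=U_\sigma\Delta(t)$, so the induced map $W/H\to T$ is equivariant.

For general $K$ choose one component in each $\Sigma$--orbit of components, and apply the above to it and its stabilizer. Transport the result by $\Sigma$ to the other components. The transported sheets $t\mapsto U_\sigma\theta(U_\sigma^{-1}(t-b_\sigma^\perp))+b_\sigma$ have coefficients of modulus $|c_\theta(U_\sigma^{-1}\ell)|$, so they are lighthouses too. We obtain equivariant maps $K\to T$ that converge to the inclusion in $C^\infty$. Since $K$ is compact they are eventually embeddings. This proves 1. The set $\Lambda(K_i)$ is the disjoint union of the sections of finitely many lighthouse sheets, so 2 follows from Proposition \ref{prop:psf} and 3 from Proposition \ref{prop:sheet}.
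\end{proof}

\section{Approximation by Fourier Quasicrystals}\label{sec:fq}

\begin{theo}\label{thm:bohr}
A Delone set $\Lambda\subset\R^n$ is Bohr almost periodic iff for every $\epsilon>0$ there is a Delone FQ $\Lambda'$ with $\dist(\Lambda,\Lambda')<\epsilon$. In that case $\Lambda'$ can be chosen so that
\begin{enumerate}
\item $\Lambda'$ is invariant under a given finite group $\Sigma\subset O(n)$ that preserves $\Lambda$,
\item $G(\Lambda')\subset G(\Lambda)$, with equality if $G(\Lambda)$ is finitely generated.
\end{enumerate}
\end{theo}

\begin{proof}
Suppose that the $\Lambda_i$ are Delone FQs and $\dist(\Lambda,\Lambda_i)\to0$. For every continuous compactly supported $f$, the almost periodic functions $\mu_{\Lambda_i}*f$ converge uniformly to $\mu_\Lambda*f$. So $\Lambda$ is Bohr almost periodic.

Conversely, let $\Lambda$ be Bohr almost periodic. We may assume that its points are more than $3\epsilon$ apart. Proposition \ref{prop:smooth} and Theorem \ref{thm:density} give a $\Sigma$--invariant FQ $\Lambda'$ with spectrum in $G(\Lambda)$ and $\dist(\Lambda,\Lambda')<\epsilon$. This inequality forces $\Lambda'$ to be a Delone set. If $G(\Lambda)$ is finitely generated, then it is generated by finitely many $\xi$ with $a_\Lambda(\xi)\ne0$. By (\ref{eq:amp}) these satisfy $a_{\Lambda'}(\xi)\ne0$ when $\epsilon$ is small.
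\end{proof}

\begin{remark}
\rm Every Delone FQ is the set of common zeros in $\C^n$ of finitely many trigonometric polynomials \cite{AK,Wei}. So every Bohr almost periodic Delone set is a uniform limit of zero sets of real-rooted trigonometric systems.
\end{remark}

\begin{remark}\label{rem:sums}
\rm A finite sum of FQs is a FQ, so every finite sum of Bohr almost periodic Delone sets is a uniform limit of FQs. This covers every multiset $\{\gamma+\varphi(\gamma):\gamma\in\Gamma\}$ with $\Gamma$ a lattice and $\varphi$ almost periodic, however large. Indeed, such multisets are Bohr almost periodic \cite{FK}, and for large $q$ each coset of $q\Gamma$ contributes a Delone set of the same form. For $n=1$ every nonempty Bohr almost periodic multiset has this form \cite{FK}.
\end{remark}

\begin{example}
\rm Let $\alpha\in\R^n\setminus\mathbb Q^n$ and $u\in\R^n$ with $|u|<1/2$, and let
\[
\Lambda:=\{j+u\sin2\pi\ip\alpha j\ :\ j\in\Z^n\}.
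\]
This is the section of the sheet $\theta_0(t)=(u\sin2\pi t,\,t)$, where $W=\R$, $H=\Z$ and $L=\{(j,\,q-\ip\alpha j):j\in\Z^n,\ q\in\Z\}$. By (\ref{eq:conv}), which holds for any sheet, its amplitude at $\xi\in\Z^n+l\alpha$, $l\in\Z$, is the Bessel function $J_{-l}(2\pi\ip\xi u)$. For large $N$ choose $j_0\in\Z^n$ within bounded distance of $Nu$ so that the fractional part $\beta$ of $-\ip\alpha{j_0}$ lies in $(0,1/4)$. Put $g:=g_{\pi/N}$. By Theorem \ref{thm:construct} and (\ref{eq:points}),
\[
\Lambda':=\{j+g(t_j)\,j_0\ :\ j\in\Z^n\},\qquad\hbox{where }\ t_j+\beta\,g(t_j)=\ip\alpha j,
\]
is a Delone FQ with $\dist(\Lambda,\Lambda')=O(1/N)$. Its amplitude at $\xi\in\Z^n+l\alpha$ is exactly zero when $|l|>C|\xi|$.
\end{example}

We turn to approximation in the mean. Let $X:=\{0\}$ (the Besicovitch case) or $X:=\R^n$ (the Weyl case). For a measure $\nu$ on $\R^n$ define
\[
\MM(\nu):=\limsup_{R\to\infty}\ \sup_{x\in X}\ \frac{|\nu|(B(x,R))}{\vol B(0,R)} .
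\]
This quantity is subadditive, and for $\nu\ge0$ it does not change when mass is moved by a bounded distance. We also apply it to functions, regarded as densities, and to multisets, for which it is an upper density. A translation bounded multiset $\Lambda$ is Besicovitch, respectively Weyl, almost periodic if for every continuous compactly supported $f$ there are trigonometric polynomials $p$ with $\MM(\mu_\Lambda*f-p)$ arbitrarily small.

By (\cite{LSS}, Result 2), the Besicovitch condition holds iff the autocorrelation of $\Lambda$ and all $a_\Lambda(\xi)$ exist along centered balls and the diffraction measure equals $\sum_\xi|a_\Lambda(\xi)|^2\delta_\xi$. It is also shown in \cite{LSS} that regular model sets are Weyl almost periodic.

\begin{defi}
Two multisets are $\epsilon$--close in the mean if one can delete from each a part with $\MM<\epsilon$ so that the remaining multisets have $\dist<\epsilon$.
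\end{defi}

\begin{theo}\label{thm:mean}
A translation bounded multiset $\Lambda$ in $\R^n$ is Besicovitch, respectively Weyl, almost periodic iff for every $\epsilon>0$ it is $\epsilon$--close in the corresponding mean to a Delone FQ.
\end{theo}

\begin{proof}
If $\Lambda'$ is a Delone FQ that is $\epsilon$--close to $\Lambda$ in the mean, then
\[
\MM(\mu_\Lambda*f-\mu_{\Lambda'}*f)\le\MM(\Lambda)\sup_{|y|\le\epsilon}\|f-f(\cdot-y)\|_1+2\epsilon\|f\|_1 .
\]
Since $\mu_{\Lambda'}*f$ is a uniform limit of trigonometric polynomials, the condition is sufficient. We prove necessity in three steps. Fix $\epsilon>0$ and $\eta\in(0,1)$.

\smallskip
\emph{Step 1. A smooth density.} Put $h_0:=\epsilon/(4\sqrt n)$ and $r:=\eta^2h_0/(4n)$. Let $f\ge0$ be continuous and supported in $B(0,r)$, with $\int f=1$, and put $F:=\mu_\Lambda*f$. There is a real trigonometric polynomial $p$ with
\[
\inf p>0,\qquad\MM(F-p)<\eta^2 .
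\]
To obtain it, replace a good approximation of $F$ by the positive part of its real part, add a small positive constant, and approximate the result uniformly. Let $p_0$ be the constant term of $p$. Then $0<p_0\le\MM(\Lambda)+1$.

Choose orthonormal coordinates in which every nonzero frequency of $p$ has nonzero first coordinate. Then choose $h\in[h_0,2h_0)$ so that no nonzero frequency lies in $h^{-1}\Z^n$. Divide $\R^n$ into the cubes $Q=h(j+[0,1)^n)$, $j\in\Z^n$, whose diameter is less than $\epsilon/2$. Put
\[
N_Q:=\mu_\Lambda(Q),\qquad F_Q:=\int_QF,\qquad p_Q:=\int_Qp .
\]
We regard a family of numbers indexed by the cubes as a measure carried by their centers.

Let $Z$ be the $2r$--neighborhood of the union of the boundaries of the cubes. It is $h\Z^n$--periodic with density at most $4nr/h\le\eta^2$. By the choice of $h$ only the constant term of $p$ contributes to the mean of $p\,1_Z$. So $\MM(F1_Z)\le(p_0+1)\eta^2$. A point $\lambda$ farther than $r$ from the boundaries contributes nothing to the differences $N_Q-F_Q$. Any other $\lambda$ contributes at most $2$ to the sum of their absolute values, and $f(\cdot-\lambda)$ is supported in $Z$. Hence $\MM(N_Q-F_Q)\le2\MM(F1_Z)$, and
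\begin{equation}\label{eq:cubes}
\MM(N_Q-p_Q)\le(2p_0+3)\,\eta^2 .
\end{equation}

\smallskip
\emph{Step 2. An atomic surface.} Write $x=(x_1,x')$. By the choice of coordinates there is a real function $\Omega(x)=\gamma x_1+\omega(x)$, where $\gamma>0$ and $\omega$ is a trigonometric polynomial, such that
\[
\partial_1\Omega(x)=(1+\eta)\int_{[0,h)^{n-1}}p(x_1,x'+y')\,dy' .
\]
For $n=1$ the right side means $(1+\eta)p(x)$. Since $\partial_1\Omega$ lies between two positive constants,
\[
\Lambda_1:=\{x\in\R^n\ :\ \Omega(x)\in\Z,\ \ x'\in h\Z^{n-1}\}
\]
is a Delone set. Form the superspace of the group generated by $\gamma\Z\times h^{-1}\Z^{n-1}$ and the frequencies of $\omega$. The map $x\mapsto(\Omega(x),x'/h)\bmod\Z^n$ extends to a smooth map $T\to\R^n/\Z^n$. Its derivative along $\R^n$ is triangular, with diagonal entries bounded below by a positive constant. So the preimage of $0$ is an atomic surface whose section is $\Lambda_1$. By Theorem \ref{thm:density} there is a Delone FQ $\Lambda'$ with $\dist(\Lambda_1,\Lambda')<\epsilon/2$.

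\smallskip
\emph{Step 3. Matching.} The number $N'_Q$ of points of $\Lambda_1$ in $Q$ is the number of integers in a half-open interval of length $(1+\eta)p_Q$. So $N'_Q\ge N_Q$ whenever $(1+\eta)p_Q\ge N_Q$. Otherwise $N_Q-p_Q\ge\eta N_Q/2$. In both cases
\begin{equation}\label{eq:deficit}
(N_Q-N'_Q)_+\le\frac2\eta\,|N_Q-p_Q| .
\end{equation}
Along any finite row of consecutive cubes in the direction $x_1$, the sums of $N'_Q$ and of $(1+\eta)p_Q$ differ by less than one. So the signed averages of $N'_Q-p_Q$ over large balls tend to $\eta p_0$, uniformly in the center. Moreover
\[
(N'_Q-N_Q)_+=(N'_Q-p_Q)+(p_Q-N_Q)+(N_Q-N'_Q)_+ .
\]
In each cube match $\min(N_Q,N'_Q)$ points of $\Lambda$ with points of $\Lambda_1$. By (\ref{eq:cubes}) and (\ref{eq:deficit}), the unmatched part of either multiset has upper density at most
\[
\eta p_0+(\eta^2+2\eta)(2p_0+3).
\]
Since $p_0\le\MM(\Lambda)+1$, this is less than $\epsilon$ when $\eta$ is small. Then $\Lambda'$ is $\epsilon$--close to $\Lambda$ in the mean.
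\end{proof}

\section{Parity Obstruction}\label{sec:parity}

By Remark \ref{rem:sums}, every nonempty Bohr almost periodic multiset in $\R$ is a uniform limit of FQs. We show that this is false for $n\ge2$. In our example pairs of points are exchanged around a branch point. Branched atomic surfaces were studied by Elser \cite{Elser}; see also the recent preprint \cite{Indec} on almost periodic multisets. The obstruction comes from the following fact about real analytic functions.

\begin{prop}\label{prop:even}
Let $Q$ be a real analytic map from $\R^2$ to the positive semidefinite symmetric $2\times2$ matrices of determinant zero, and let $z:=Q_{11}-Q_{22}+2iQ_{12}$. If $z$ has no zero on the boundary of a square, then its winding number along that boundary is even.
\end{prop}

\begin{proof}
Fix a point of $\R^2$. The germ of $Q$ there is nonzero, and the ring of real analytic germs is factorial. Write $Q=q\widetilde Q$, where the entries of $\widetilde Q$ have no common factor. Since $\widetilde Q_{11}\widetilde Q_{22}=\widetilde Q_{12}^2$, the diagonal entries are coprime and each is a unit times a square. Every unit is a square up to sign. So, after changing the sign of $q$ if necessary,
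\[
(Q_{11},Q_{12},Q_{22})=q\,(a^2,ab,b^2),\qquad z=q\,(a+ib)^2,
\]
where $a,b$ are coprime real germs. Also $q\ge0$, because $Q$ is positive semidefinite. In two variables the ideal generated by two coprime germs contains a power of the maximal ideal, so $a+ib\ne0$ on a punctured neighborhood of the point. There $z/|z|$, which is defined on a dense set, has the continuous extension $((a+ib)/|a+ib|)^2$.

Thus $z/|z|$ extends continuously to the square minus finitely many interior points, and its index at each of these points is even. The winding number is the sum of the indices.
\end{proof}

Let $n\ge2$, let $\alpha\in\R$ be irrational, and identify $\C$ with the plane of the first two coordinates of $\R^n$. Put $\phi(t_1,t_2):=\cos2\pi t_1+i\cos2\pi t_2$, and for $0<r<1/4$ define
\begin{equation}
\Lambda_r:=\Big\{\,k\pm r\sqrt{\phi(\alpha k_1,\alpha k_2)}\ :\ k\in\Z^n\Big\}.
\end{equation}
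The square roots never vanish and have modulus at most $2^{1/4}$. So $\Lambda_r$ is a disjoint union of two Delone sets.

\begin{theo}\label{thm:parity}
\begin{enumerate}
\item $\Lambda_r$ is Bohr almost periodic.
\item If $r$ is sufficiently small, then no multiset $\Lambda'$ with $\dist(\Lambda_r,\Lambda')<r/10$ is a FQ. In fact $\widehat{\mu_{\Lambda'}}$ is not a measure with locally finite support.
\end{enumerate}
\end{theo}

\begin{proof}
1. For continuous compactly supported $f$, the function
\[
\Phi(x,t):=f\big(x-r\sqrt{\phi(t)}\big)+f\big(x+r\sqrt{\phi(t)}\big)
\]
is continuous on $\R^n\times\R^2/\Z^2$. Therefore $\sum_k\Phi\big(x-k,\ t-\alpha(x_1-k_1,x_2-k_2)\big)$ is continuous on $\R^{n+2}/\Z^{n+2}$. Its value at $t=\alpha(x_1,x_2)$ is $(\mu_{\Lambda_r}*f)(x)$.

\smallskip
2. Suppose that $\widehat{\mu_{\Lambda'}}$ is a measure with locally finite support. We can write $\Lambda'=\{k+a_k\pm b_k:k\in\Z^n\}$ with
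\begin{equation}\label{eq:ab}
|a_k|<r/10,\qquad\big|b_k-r\sqrt{\phi(\alpha k_1,\alpha k_2)}\big|<r/10 .
\end{equation}
Let $Y$ be the space of pairs $(a,Q)$, where $a\in\C^n$ and $Q$ is a complex symmetric $n\times n$ matrix, normed by the largest modulus of an entry. Put $y_k:=(a_k,b_kb_k^T)$. Then $y\in\ell^\infty(\Z^n,Y)$ and $\|y\|\le r$. We recover $y$ analytically from band-limited averages of $\Lambda'$. Wei \cite{Wei} uses the same device in his classification of FQs.

\smallskip
\emph{Step 1. An analytic inverse.} Choose a real function $\kappa$ with $\widehat\kappa\in C_c^\infty(\R^n)$ and $\kappa(0)=1$, and define
\[
\chi_0(x):=\kappa(x)\prod_{i=1}^n\frac{\sin\pi x_i}{\pi x_i},\qquad\chi:=10\chi_0^3-15\chi_0^4+6\chi_0^5,\qquad h(x):=\chi(x)\,(x,xx^T).
\]
As $x\to0$ we have $\chi(x)=1+O(|x|^3)$, and $\chi(j+x)=O(|x|^3)$ for $j\in\Z^n\setminus\{0\}$. The Fourier transform of $h$ is smooth with compact support. So $h$ is entire and decays rapidly on every tube $|\im x|\le\hbox{const}$.

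The function $\frac12[h(j+a+b)+h(j+a-b)]$ is even in $b$. In its Taylor series write each monomial in $b$, in some fixed way, as a monomial in the entries of $bb^T$. This gives a power series $h_j$ on $Y$ with
\[
\tfrac12[h(j+a+b)+h(j+a-b)]=h_j(a,bb^T).
\]
By Cauchy's estimates on the polydisc of radius $2$, the coefficients of all the $h_j$ together are absolutely summable. By the orders of vanishing of $\chi$, the series $h_0$ is the identity plus terms of degree at least two, and the other $h_j$ contain only terms of degree at least two. Therefore
\[
\mathcal F(w)_k:=\sum_{j\in\Z^n}h_j(w_{k+j})
\]
defines a holomorphic map from the open unit ball of $\ell^\infty(\Z^n,Y)$ to $\ell^\infty(\Z^n,Y)$. It commutes with shifts, $\mathcal F(0)=0$ and $D\mathcal F(0)=I$. Choose $\rho\in(0,1)$ so that $\|D\mathcal F(w)-I\|\le1/2$ for $\|w\|\le\rho$. Then $\mathcal F$ is injective on this ball, and on the open ball of radius $\rho/2$ it has a holomorphic inverse $\mathcal G$ that commutes with shifts. The number $\rho$ depends only on $h$. We assume $r<\rho/4$, so that $\|\mathcal F(y)\|\le3\rho/8$ and $y=\mathcal G(\mathcal F(y))$.

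\smallskip
\emph{Step 2. Analytic dependence on the phase.} Since $\widehat h$ has compact support,
\[
\mathcal F(y)_k=\frac12\sum_{\lambda\in\Lambda'}h(\lambda-k)=\sum_{s\in S_0}c_s\,e(\ip sk)
\]
for a finite set $S_0\subset\R^n$ and some $c_s\in Y$. Let $\mathbb G$ be the closure of the image of the homomorphism
\[
\iota:\Z^n\to(\R/\Z)^2\times(\R/\Z)^{S_0},\qquad\iota(k):=\big((\alpha k_1,\alpha k_2),\ (\ip sk)_{s\in S_0}\big).
\]
It is a compact Lie group. For $\tau=(t,(\tau_s))\in\mathbb G$ let $P(\tau)$ be the sequence $k\mapsto\sum_sc_s\,e(\tau_s+\ip sk)$. Then $P(\iota(j))$ is the shift of $\mathcal F(y)$ by $j$, so $\|P(\tau)\|\le3\rho/8$ on $\mathbb G$. Consequently $\tau\mapsto\mathcal G(P(\tau))_0$ is real analytic on $\mathbb G$, and its value at $\iota(j)$ is $y_j$.

Let $Q(\tau)$ be the upper left $2\times2$ block of its matrix part, and let $z:=Q_{11}-Q_{22}+2iQ_{12}$. At $\iota(j)$ we have $z=(b_{j,1}+ib_{j,2})^2$. Since the points $\iota(j)$ are dense, $Q(\tau)$ is always real and positive semidefinite with determinant zero, and (\ref{eq:ab}) gives
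\begin{equation}\label{eq:z}
|z(\tau)-r^2\phi(t)|\le\frac r{10}\Big(2^{5/4}r+\frac r{10}\Big)<\frac{r^2}2 .
\end{equation}

\smallskip
\emph{Step 3. The winding number.} The projection $\mathbb G\to(\R/\Z)^2$ is onto because $\alpha$ is irrational. It is then onto on Lie algebras, so the quotient map $\R^2\to(\R/\Z)^2$ lifts to an analytic homomorphism $\R^2\to\mathbb G$. Pull $Q$ and $z$ back to $\R^2$. The function $\phi$ maps the square $[0,1/2]^2$ homeomorphically onto $[-1,1]^2$. So on the boundary of that square $|\phi|\ge1$ and $\phi$ has winding number $\pm1$. By (\ref{eq:z}), $z$ has no zero on the boundary and has the same winding number. This contradicts Proposition \ref{prop:even}.
\end{proof}

\section{Research Questions}\label{sec:questions}

\begin{question}
For $n\ge2$, which Bohr almost periodic multisets are uniform limits of FQs?
\end{question}

Theorem \ref{thm:bohr} settles this for Delone sets, and Theorem \ref{thm:parity} shows that the general answer involves the way in which points collide. The parity argument does not exclude all branching. For $t\in\C$ the three roots of $w^3=t|t|^2$ are permuted cyclically as $t$ goes around $0$, yet all their moments $\sum w^p\overline w^{\,q}$ are polynomials in $t$ and $\overline t$. When $\dim W=2$ it is natural to ask whether odd local permutations are the only obstruction.

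\begin{question}
If $\Lambda$ in Theorem \ref{thm:mean} is a Delone set, can the approximating Delone FQs be chosen with a separation constant independent of $\epsilon$, and with spectrum in the group generated by the Bragg peaks of $\Lambda$?
\end{question}

Our proof gives neither property, since it places the points on a fine array of parallel lines. By Theorem \ref{thm:bohr} it would suffice to find Bohr almost periodic approximants with these properties, so what remains is a problem about continuous families of point configurations.

\begin{thebibliography}{99}

\bibitem{ACV} L. Alon, A. Cohen and C. Vinzant, \emph{Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, J. Funct. Anal. 286 (2024), no. 2.

\bibitem{AK} L. Alon and M. Kummer, \emph{A characterization of uniformly discrete crystalline measures with unit weights}, arXiv:2611.24286.

\bibitem{AKKV} L. Alon, M. Kummer, P. Kurasov and C. Vinzant, \emph{Higher dimensional Fourier quasicrystals from Lee--Yang varieties}, Invent. Math. 239 (2025), 321--376.

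\bibitem{Corduneanu} C. Corduneanu, \emph{Almost Periodic Functions}, 2nd ed., Chelsea, New York, 1989.

\bibitem{Elser} V. Elser, \emph{Crystallography and Riemann surfaces}, arXiv:math/9904016.

\bibitem{FK} S. Favorov and Ye. Kolbasina, \emph{Perturbations of discrete lattices and almost periodic sets}, arXiv:1002.0094.

\bibitem{JCB} T. Janssen, G. Chapuis and M. de Boissieu, \emph{Aperiodic Crystals. From Modulated Phases to Quasicrystals}, Oxford University Press, 2007.

\bibitem{KL} J. Kellendonk and D. Lenz, \emph{Equicontinuous Delone dynamical systems}, Canad. J. Math. 65 (2013), 149--170.

\bibitem{KS} P. Kurasov and P. Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. 61 (2020), 083501.

\bibitem{Lagarias} J. C. Lagarias, \emph{Mathematical quasicrystals and the problem of diffraction}, in: Directions in Mathematical Quasicrystals, CRM Monograph Series 13, Amer. Math. Soc., 2000, 61--93.

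\bibitem{Lawton} W. M. Lawton, \emph{Bohr almost periodic sets of toral type}, J. Geom. Anal. 32 (2022); arXiv:2107.10611.

\bibitem{LT1} W. M. Lawton and A. K. Tsikh, \emph{Multidimensional Fourier quasicrystals I. Sufficient conditions}, arXiv:2302.07464.

\bibitem{LT2} W. M. Lawton and A. K. Tsikh, \emph{Fourier quasicrystals on $\R^n$}, J. Geom. Anal. 35 (2025); arXiv:2403.08659.

\bibitem{LLRSS} J.-Y. Lee, D. Lenz, C. Richard, B. Sing and N. Strungaru, \emph{Modulated crystals and almost periodic measures}, Lett. Math. Phys. 110 (2020), 3435--3472.

\bibitem{LSS} D. Lenz, T. Spindeler and N. Strungaru, \emph{Pure point diffraction and mean, Besicovitch and Weyl almost periodicity}, arXiv:2006.10821.

\bibitem{LO} N. Lev and A. Olevskii, \emph{Quasicrystals and Poisson's summation formula}, Invent. Math. 200 (2015), 585--606.

\bibitem{Levin} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, revised ed., Amer. Math. Soc., 1980.

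\bibitem{Meyer72} Y. Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, Amsterdam, 1972.

\bibitem{MeyerCurved} Y. Meyer, \emph{Curved model sets and crystalline measures}, in: Theoretical Physics, Wavelets, Analysis, Genomics, Birkh\"auser, 2023.

\bibitem{MeyerMulti} Y. Meyer, \emph{Multidimensional crystalline measures}, Trans. R. Norw. Soc. Sci. Lett. (2023), no. 1.

\bibitem{OU} A. Olevskii and A. Ulanovskii, \emph{Fourier quasicrystals with unit masses}, C. R. Math. 358 (2020), 1207--1211.

\bibitem{Wei} D. Wei, \emph{Fourier quasicrystals with positive integer masses are sections of Lee--Yang cycles}, arXiv:2610.10652.

\bibitem{Indec} \emph{An indecomposable Bohr almost periodic multiset}, preprint, arXiv:2612.48180.

\end{thebibliography}
\end{document}
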